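\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Lt}{\widetilde L}
\newcommand{\A}{\mathcal A}
\newcommand{\Nb}{\overline N}
\newcommand{\bv}{\mathbf v}
\newcommand{\hgt}{\operatorname{ht}}

\title{\bf Dense Dirac combs with measurable weights\\
and pure point diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cut-and-project scheme turns a weight function on internal space into a
Dirac comb, whose support may be dense. Such combs are known to be pure point
diffractive if the weight is continuous and has summable tails in a uniform
sense. We remove both assumptions for almost every Euclidean scheme. If direct
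and internal space have total dimension at least four, the diffraction formula
holds for almost every scheme precisely when the weight lies in $L^1\cap L^2$.
In lower dimensions this is true after a generic translation of the weight.
We also give necessary and sufficient conditions for each individual scheme.
\end{abstract}

\section{Introduction}

The cut-and-project construction is the standard source of aperiodic
structures with pure point diffraction. One takes a lattice in
$\R^d\times\R^m$, gives each lattice point a weight $f(x^\star)$ that depends
only on its coordinate $x^\star\in\R^m$, and projects to $\R^d$. If $f$ is
Riemann integrable with compact support, the resulting Dirac comb diffracts
into Bragg peaks alone, with amplitudes given by $\widehat f$ (Hof~(1995),
Richard and Strungaru~(2017)). If the support of $f$ is unbounded, the comb may
live on a dense set. Such combs describe averaged vertex distributions of
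random tilings (Henley~(1999)), about whose regularity little is known. One
would therefore like to know exactly which weights obey the diffraction
formula.

Richard~(2003) proved the formula for continuous $f$ with
$|f(y)|\le C|y|^{-m-1-\alpha}$, where $\alpha>0$. Lenz and Richard~(2007)
extended it to locally compact Abelian groups and to a class of continuous
weights which they call admissible. This class contains the Wiener algebra,
which is treated in Feichtinger et al.~(2024). Admissible weights are bounded
and vanish at infinity, and their combs are translation bounded. Beyond Riemann
integrability, the results known to us concern relatively compact windows. They
assume either extremal density (Baake, Huck and Strungaru~(2017)) or a generic
shift of the window (Moody~(2002), Keller, Richard and Strungaru~(2023)). Yet
the formulas for the autocorrelation and the diffraction involve only
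$f*\widetilde f$ and $\widehat f$, and these are defined everywhere as soon as
$f\in L^1\cap L^2$.

We show that $L^1\cap L^2$ is the exact condition for a typical scheme. Our
main result, Theorem~\ref{th:main}, states that for $d+m\ge4$ every Borel
function in $L^1\cap L^2$ obeys the diffraction formula for almost every
lattice. No continuity, boundedness, decay or shift is required. For every
other Borel function, the comb or its autocorrelation fails to exist for almost
every lattice. The range $d+m\ge 4$ includes $d=m=2$ and all $d\ge3$. For
$d+m\le3$ our result is not complete. There we obtain the full statement for
almost every translate of $f$, but for $f$ itself the vague convergence of the
autocorrelation is proved only under an additional summability condition.

Results on almost every lattice say nothing about a particular one, such as the
icosahedral lattice. We therefore also treat each scheme individually. For
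continuous $f\ge0$, we replace admissibility by a condition that is necessary
and sufficient (Theorem~\ref{th:riemann}). For Borel $f\ge0$, the formula holds
for almost every translate exactly when the predicted Bragg peaks have finite
total intensity near the origin (Theorem~\ref{th:shift}). Some condition is
needed: even a smooth integrable weight with a translation bounded comb can
produce continuous diffraction (Theorem~\ref{th:example}).

Section~2 fixes the notation. Section~3 deals with a given scheme. It
approximates in a Besicovitch type seminorm, an idea we take from the papers on
windows just cited and from Lenz, Spindeler and Strungaru~(2020). Section~4
deals with generic schemes, following the moment method of Rogers~(1955) and
Schmidt~(1960). R\"uhr, Smilansky and Weiss~(2024) used that method to count
points and patches in cut-and-project sets with bounded windows. The new
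difficulty here is to control close pairs of points whose internal coordinates
are arbitrarily far apart. Section~5 returns to random tilings and lists open
questions.

\section{Diffraction of weighted model sets}

Let $d,m\ge1$ and $n=d+m$. A lattice $\Lt\subset\R^d\times\R^m$ defines a
{\it cut-and-project scheme} if its projection to $\R^d$ is one-to-one and its
projection to $\R^m$ has dense image. We write
$\Lt=\{(x,x^\star)\,|\,x\in L\}$, and $D=1/|\det\Lt|$ for its density. The dual
lattice is again a scheme, written $\{(k,k^\star)\,|\,k\in L^*\}$. The closed
ball of radius $r$ about the origin of either space is $B_r$, and $|B_r|$ is
its volume in $\R^d$. We use $\widehat f(u)=\int f(y)e^{-2\pi i u\cdot y}dy$,
$\widetilde f(y)=\overline{f(-y)}$ and $f_t(y)=f(y+t)$.

A {\it weight} is a Borel function $f:\R^m\to\mathbb C$, defined at every
point. Its {\it Dirac comb} is
\[
\omega_f=\sum_{x\in L}f(x^\star)\,\delta_x .
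\]
We put $\A_rf=|B_r|^{-1}\sum_{x\in L\cap B_r}f(x^\star)$, so $\omega_f$ is a
measure if and only if $\A_r|f|<\infty$ for all $r$. In that case the finite
autocorrelations are
\[
\gamma_f^{(r)}=\sum_{z\in L}\eta_r(z)\,\delta_z,\qquad
\eta_r(z)=\frac1{|B_r|}\sum_{\substack{x,y\in L\cap B_r\\x-y=z}}
f(x^\star)\overline{f(y^\star)} .
\]
An {\it autocorrelation} of $\omega_f$ is a vague limit of $\gamma_f^{(r)}$
along some sequence $r\to\infty$. For $f\in L^2$, the expected limit is
\[
\gamma_f=\sum_{z\in L}\eta(z)\,\delta_z,\qquad
\eta(z)=D\,(f*\widetilde f)(z^\star).
\]
The Fourier transform of a positive definite measure $\gamma$ is the unique
positive measure $\widehat\gamma$ with
$\gamma(\varphi*\widetilde\varphi)=\int|\widehat\varphi(-k)|^2\,
d\widehat\gamma(k)$ for all $\varphi\in C_c(\R^d)$. It is translation bounded
(Berg and Forst~(1975), \S4).

We call a weight $f$ {\it diffractive} if it lies in $L^1\cap L^2$ and has the
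following four properties.
\begin{itemize}
\item[(D1)] The comb $\omega_f$ is a measure.
\item[(D2)] For every $k\in\R^d$, the Fourier-Bohr coefficient
\[
c(k)=\lim_{r\to\infty}\frac1{|B_r|}\sum_{x\in L\cap B_r}
f(x^\star)e^{-2\pi ik\cdot x}
\]
exists. It equals $D\widehat f(-k^\star)$ for $k\in L^*$ and vanishes
otherwise.
\item[(D3)] $\gamma_f^{(r)}\to\gamma_f$ vaguely as $r\to\infty$.
\item[(D4)] $\gamma_f$ is a translation bounded, positive definite measure, and
\[
\widehat{\gamma_f}=D^2\sum_{k\in L^*}|\widehat f(-k^\star)|^2\,\delta_k .
\]
\end{itemize}
If both $f$ and $|f|$ are diffractive, we call $f$ {\it absolutely
diffractive}. For $f\ge0$ the two notions agree. Our combs need not be
translation bounded, so we average over centred balls only and claim no
uniformity in the centre.

\begin{theorem}[Diffraction formula for model sets {\rm (Hof (1995), see also
Richard (2003), Sec.~2)}]\label{th:known}
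For every scheme, every $g\in C_c(\R^m)$ is diffractive.\qed
\end{theorem}

\section{Diffraction of dense Dirac combs in a given scheme}

Fix a scheme. Let $Q=[-\frac12,\frac12]^d$ and $\tau=1_Q*1_Q$. This function is
continuous and supported in $[-1,1]^d$, with $0\le\tau\le\tau(0)=1$ and
$\int\tau=1$. For any weight $f$, define in $[0,\infty]$
\[
N_r(f)^2=\frac1{|B_r|}\sum_{x,y\in L\cap B_r}\tau(x-y)\,|f(x^\star)f(y^\star)|,
\qquad
N(f)^2=D\sum_{z\in L}\tau(z)\,(|f|*\widetilde{|f|})(z^\star),
\]
and $\Nb(f)=\limsup_{r\to\infty}N_r(f)$. Thus
$N_r(f)^2=\gamma^{(r)}_{|f|}(\tau)$ and $N(f)^2=\gamma_{|f|}(\tau)$. In
particular $N_r(g)\to N(g)<\infty$ for $g\in C_c$.

Let $\T=\R^n/\Lt$ carry its Haar probability measure, and put
\[
F_{f,r}(s)=\sum_{x\in L\cap B_r}1_Q(x+s)|f(x^\star)|,\qquad
F_f(s,t)=\sum_{x\in L}1_Q(x+s)|f(x^\star+t)| .
\]
The second function is defined on $\T$. For $a\in\R^d$, expanding the products
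gives
\begin{align}
\int F_{f,r}(s)F_{g,r}(s+a)\,ds
&=\sum_{x,y\in L\cap B_r}\tau(x-y-a)\,|f(x^\star)g(y^\star)|,\label{eq:cs1}\\
\int_\T F_f(s,t)F_g(s+a,t)
&=D\sum_{z\in L}\tau(z-a)\,(|f|*\widetilde{|g|})(z^\star).\label{eq:cs2}
\end{align}
Hence $N_r(f)=|B_r|^{-1/2}\|F_{f,r}\|_2$ and $N(f)=\|F_f\|_{L^2(\T)}$. Both are
monotone in $|f|$ and countably subadditive. The Cauchy-Schwarz inequality and
the term $z=0$ give, for $r\ge1$,
\begin{equation}\label{eq:lower}
\A_r|f|\le C_d\,N_r(f),\qquad D\|f\|_1\le N(f),\qquad D\|f\|_2^2\le N(f)^2 .
\end{equation}
If $f$ vanishes outside a cube of side $\sigma$, only differences in
$[-1,1]^d\times[-\sigma,\sigma]^m$ contribute. Let $\kappa_\sigma$ be the
number of lattice points in this box. Then
\begin{equation}\label{eq:cube}
N_r(f)^2\le\kappa_\sigma\,\A_r|f|^2,\qquad
N(f)^2\le\kappa_\sigma D\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:N}
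We have $N(f)<\infty$ if and only if
\begin{equation}\label{eq:bragg}
f\in L^1\quad\text{and}\quad
\sum_{k\in L^*\cap B_{1/2}}\big|\widehat{|f|}(k^\star)\big|^2<\infty .
\end{equation}
In this case $f\in L^2$, property {\rm(D4)} holds, and
$\inf_{g\in C_c}N(f-g)=0$.
\end{lemma}

\begin{proof}
For integrable $\varphi$ and $f$, Parseval's identity on $\T$ reads
\begin{equation}\label{eq:parseval}
\int_\T\Big|\sum_{x\in L}\varphi(x+s)f(x^\star+t)\Big|^2
=D^2\sum_{k\in L^*}|\widehat\varphi(k)|^2\,|\widehat f(k^\star)|^2 ,
\end{equation}
where both sides may be infinite. Apply it to $|f|$. The choice $\varphi=1_Q$
shows that $N(f)<\infty$ implies \eqref{eq:bragg}, because
$|\widehat{1_Q}|\ge(2/\pi)^d$ on $B_{1/2}$. For the converse, choose a Schwartz
function $\varphi\ge1_Q$ with $\widehat\varphi$ supported in $B_{1/2}$.

Let $N(f)<\infty$. Then $f\in L^2$ by \eqref{eq:lower}. By \eqref{eq:cs2} we
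have $|\gamma_f|(\tau(\cdot-a))\le N(f)^2$ for all $a$, so $\gamma_f$ is
translation bounded. For $\varphi\in C_c$, the left side of
\eqref{eq:parseval} expands into the absolutely convergent sum
$\gamma_f(\varphi*\widetilde\varphi)$. This proves (D4). Finally,
$N(f-f1_{B_\rho})\to0$ as $\rho\to\infty$ by dominated convergence on $\T$, and
$f1_{B_\rho}$ can be approximated from $C_c$ by \eqref{eq:cube}.
\end{proof}

\begin{lemma}\label{lem:approx}
If $\inf_{g\in C_c}\big(N(f-g)+\Nb(f-g)\big)=0$, then $f$ is absolutely
diffractive.
\end{lemma}

\begin{proof}
The hypothesis passes from $f$ to $|f|$, so it suffices to show that $f$ is
diffractive. Both $N(f)$ and $\Nb(f)$ are finite. This gives (D1) by
\eqref{eq:lower} and (D4) by Lemma~\ref{lem:N}. Replacing $f$ by $g$ changes
the averages in (D2) by at most $\A_r|f-g|$, and their claimed limits by at
most $D\|f-g\|_1$. So (D2) follows from \eqref{eq:lower} and
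Theorem~\ref{th:known}.

Let $\varphi\in C_c(\R^d)$. Then $|\varphi|$ is bounded by a finite sum of
translates of $\tau$. By \eqref{eq:cs1}, \eqref{eq:cs2} and the Cauchy-Schwarz
inequality,
\begin{align*}
|\gamma_f^{(r)}(\varphi)-\gamma_g^{(r)}(\varphi)|
&\le C_\varphi\,N_r(f-g)\,\big(N_r(f)+N_r(g)\big),\\
|\gamma_f(\varphi)-\gamma_g(\varphi)|
&\le C_\varphi\,N(f-g)\,\big(N(f)+N(g)\big).
\end{align*}
Since $\gamma_g^{(r)}(\varphi)\to\gamma_g(\varphi)$ and
$\Nb(g)=N(g)\le N(f)+N(f-g)$, property (D3) follows.
\end{proof}

\begin{theorem}[Diffraction formula for generic translates]\label{th:shift}
Let any scheme and any weight $f$ be given. If \eqref{eq:bragg} holds, then
$f_t$ is absolutely diffractive for almost every $t\in\R^m$. If
\eqref{eq:bragg} fails, then for almost every $t$ the comb $\omega_{|f_t|}$ is
not a measure or has no autocorrelation.
\end{theorem}

\begin{proof}
The action of $\R^d$ on $\T$ by translation has dense orbits, hence is ergodic.
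Let $h$ be a weight. By the pointwise ergodic theorem (Wiener~(1939)), the
averages of $F_h(\cdot,t)^2$ over $s+B_r$ tend to $N(h)^2\in[0,\infty]$ for
almost every $(s,t)$. As the integrand is nonnegative, the limit does not
depend on the centre $s$. Moreover
\[
\int_{B_{r-\sqrt d}}F_h(s,t)^2\,ds\le|B_r|\,N_r(h_t)^2
\le\int_{B_{r+\sqrt d}}F_h(s,t)^2\,ds .
\]
Hence $N_r(h_t)\to N(h)=N(h_t)$ for almost every $t$. If $N(f)=\infty$, take
$h=f$ to get the second claim. Otherwise choose $g_j\in C_c$ with
$N(f-g_j)\to0$, take $h=f-g_j$, and apply Lemma~\ref{lem:approx} to $f_t$.
\end{proof}

To treat $f$ itself in a given scheme, we need a link between its values on the
countable set $L^\star$ and its integrals. A weight is {\it locally Riemann
integrable} if it is locally bounded and almost everywhere continuous.

\begin{theorem}[Diffraction formula for continuous weights]\label{th:riemann}
Let any scheme be given, and let $f$ be continuous or, more generally, locally
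Riemann integrable. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $f$ is absolutely diffractive.
\item[\rm(ii)] $\Nb(f)\le N(f)<\infty$.
\item[\rm(iii)] $\Nb(f-f1_{B_\rho})\to0$ as $\rho\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $f^\rho=f1_{B_\rho}$. There are continuous $g,g'$, supported in
$B_{\rho+1}$, with $|f^\rho-g|\le g'$ and $\|g'\|_2$ arbitrarily small. Since
$\Nb(g')=N(g')$, \eqref{eq:cube} shows that $f^\rho$ satisfies the hypothesis
of Lemma~\ref{lem:approx}. In particular $N_r(f^\rho)\to N(f^\rho)$. Letting
$\rho\to\infty$, we get
\begin{equation}\label{eq:fatou}
N(f)\le\liminf_{r\to\infty}N_r(f)
\end{equation}
for every locally Riemann integrable weight.

Testing (D3) for $|f|$ against $\tau$ shows that (i) implies (ii). Next,
$N_r(f)^2\ge N_r(f^\rho)^2+N_r(f-f^\rho)^2$, since all terms are nonnegative.
So (ii) gives $\Nb(f-f^\rho)^2\le N(f)^2-N(f^\rho)^2$, which tends to zero.
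Finally, (iii) and \eqref{eq:fatou} give $N(f-f^\rho)\to0$. Then $f$ satisfies
the hypothesis of Lemma~\ref{lem:approx}, and (i) follows.
\end{proof}

\noindent{\bf Remark.}
Admissibility in the sense of Lenz and Richard~(2007) means that
$F_{f-f^\rho}\to0$ uniformly on $\T$. This implies (iii), so
Theorem~\ref{th:riemann} contains their diffraction formula for Euclidean
lattices, and with it that of Richard~(2003). The inclusion is strict in every
scheme. Put
\[
f^{[j]}=f\,1_{j+[0,1)^m},\qquad \|f\|_W=\sum_{j\in\Z^m}\|f^{[j]}\|_2 .
\]
By \eqref{eq:cube}, $\|f\|_W<\infty$ implies $N(f)<\infty$. There are unbounded
continuous $f$ with $\|f\|_W<\infty$. Almost all their translates satisfy (i),
and none is admissible.

\section{Diffraction of dense Dirac combs in a generic scheme}

Let $\mu_D$ be the $\mathrm{SL}_n(\R)$-invariant probability measure on
lattices of density $D$. ``Almost every'' refers to $dD\,d\mu_D$ or,
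equivalently, to Lebesgue measure on lattice bases. Almost every lattice
defines a scheme with injective star map. For such a scheme, the value $f(0)$
affects none of the limits we study.

Dilating internal space together with $f$ changes $D$ but not $\omega_f$. It
therefore suffices to consider $0<D\le1$. On this range $dD\,d\mu_D$ is a
probability measure $\mathbb P$, with expectation $\E$. Constants implied by
$\ll$ depend only on $d$ and $m$, and on $\varepsilon$ where it occurs.

We need some notation for tuples of lattice vectors. The {\it index} of
linearly independent vectors of $\Lt$ is the index of the group they generate
in the intersection of $\Lt$ with their span. A tuple of index one is
{\it primitive}. Regard $\bv\in\Lt^k$ as an $n\times k$ matrix. Its row space
$V(\bv)$ is a rational subspace of $\R^k$. If $\bv$ has rank $\ell$, let
$\hgt(\bv)$ be the largest index of $\ell$ independent columns of $\bv$.

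For a rational subspace $V\subset\R^k$ of dimension $\ell$, fix an
$\ell\times k$ matrix $M_V$ whose rows are a basis of $V\cap\Z^k$. Let $H(V)$
be the largest modulus of an $\ell\times\ell$ minor of $M_V$, and put
\[
I_V(F)=\int_{\R^{n\times\ell}}F(UM_V)\,dU .
\]
For $\ell=0$ we set $\hgt(\bv)=H(V)=1$ and $I_V(F)=F(0)$. The tuples with
$V(\bv)=V$ are exactly the products $\bv=UM_V$ with $U\in\Lt^\ell$ independent.
Here $U$ is unique, and $\hgt(\bv)$ is $H(V)$ times the index of $U$. If
$G\ge0$ is a function on $\R^n$ with $\int G\le A$ and $\sup G\le A$, then
integrating over the columns of a largest minor gives
\begin{equation}\label{eq:crude}
I_V(G^{\otimes k})\le A^kH(V)^{-n}.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $F\ge0$ be a Borel function on $(\R^n)^k$.
\begin{itemize}
\item[\rm(a)] If $\ell=\dim V<n$ and $s\in\{0,\frac12\}$, then
\[
\int\sum_{V(\bv)=V}\hgt(\bv)^sF(\bv)\,d\mu_D
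=D^\ell H(V)^sI_V(F)\prod_{j=0}^{\ell-1}\frac{\zeta(n-s-j)}{\zeta(n-j)} .
\]
\item[\rm(b)] If $k=4\le n$, then
$\displaystyle\int_0^1\!\int\sum_{\operatorname{rank}\bv=4}F(\bv)\,d\mu_D\,
\frac{dD}{D^4}\le\int F$.
\item[\rm(c)] If $k=1$ and $F\in L^1$, then
$\displaystyle\E\,\Big|\sum_{v\in\Lt\setminus\{0\}}F(v)-D\int F\Big|^{3/2}
\ll\int F^{3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\ell<n$, the $\mu_D$-mean of the sum of a nonnegative Borel function
over primitive $\ell$-tuples is its integral times
$D^\ell/(\zeta(n)\cdots\zeta(n-\ell+1))$ (Siegel~(1945), Rogers~(1955),
Macbeath and Rogers~(1958)). An independent $\ell$-tuple of index $q$ is
uniquely a primitive one times one of $a_\ell(q)$ fixed integer matrices of
determinant $q$. Here $a_\ell(q)$ counts the sublattices of index $q$ in
$\Z^\ell$, and $\sum_qa_\ell(q)q^{-w}=\zeta(w)\cdots\zeta(w-\ell+1)$. Each such
matrix scales the integral by $q^{-n}$. Summing over $q$ proves (a).

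(b) For $n\ge5$ this follows from (a). Let $n=4$. Normalise Haar measure on
$\mathcal G=\{h\in\mathrm{GL}_4(\R)\,|\,\det h=\pm1\}$ such that
\[
\int F=\int_0^\infty J(t)\,dt,\qquad
J(t)=t^3\int_{\mathcal G}F(t^{1/4}h)\,dh .
\]
Then $\mathcal G/\mathrm{GL}_4(\Z)$ has volume
$\zeta_0=\zeta(2)\zeta(3)\zeta(4)$ (Siegel~(1945)). By unfolding, the inner
integral in (b) equals $\zeta_0^{-1}\sum_qa_4(q)(D/q)^3J(q/D)$. With $t=q/D$,
the left side of (b) becomes
\[
\int_0^\infty J(t)\,\frac1{\zeta_0\,t}\sum_{q\le t}\frac{a_4(q)}{q^3}\,dt .
\]
We have $a_4(q)q^{-3}=\sum_{e|q}b(e)$, where $b\ge0$ has the Dirichlet series
$\zeta(w+1)\zeta(w+2)\zeta(w+3)$. So the sum over $q\le t$ is at most
$t\sum_eb(e)/e=\zeta_0t$.

(c) By scaling it suffices to treat $\mu_1$. The linear map
$F\mapsto\sum_{v\text{ primitive}}F(v)-\zeta(n)^{-1}\int F$ has norm at most
$2$ from $L^1(\R^n)$ to $L^1(\mu_1)$. It also has norm at most $2$ from $L^2$
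to $L^2$, by Rogers~(1955) for $n\ge3$ and by Kelmer and Yu~(2021), Thm.~1, for
$n=2$. By interpolation it is bounded on $L^{3/2}$. Apply it to
$F(j\,\cdot)$, whose norm is $j^{-2n/3}\|F\|_{3/2}$, and sum over $j\ge1$.
\end{proof}

Part (a) with $s=0$ is Rogers' formula. The averaging over $D$ in (b) is
modelled on Schmidt~(1960), and the interpolation in (c) is that of Kleinbock
and Skenderi~(2021). For indicator functions, the limit in the next theorem
follows from Schmidt~(1960).

\begin{theorem}[Weyl's theorem for integrable weights]\label{th:weyl}
Let $h$ be an integrable weight. Then $\A_rh\to D\int h$ for almost every
scheme. If $h\ge0$ and $h(0)=0$, then
\begin{equation}\label{eq:max}
\mathbb P\Big(\sup_{r\ge1}\A_rh>\lambda\Big)\ll\frac{\|h\|_1}\lambda
\qquad(\lambda>0).
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{eq:max} we may take $\lambda=2^{d+1}$ by homogeneity, and then assume
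$\|h\|_1\le1$. For $i\ge0$ put $\beta_i=|B_{2^i}|$ and
$h_i=h1_{\{h\le\beta_i\}}$. The set $\bigcup_iB_{2^i}\times\{h>\beta_i\}$ has
volume at most $\|h\|_1$ and does not contain the origin. By
Lemma~\ref{lem:mean}(a), it meets $\Lt$ with probability at most $\|h\|_1$. If
it does not meet $\Lt$, then $\A_{2^i}h=\A_{2^i}h_i$ for all $i$. By
Lemma~\ref{lem:mean}(c) and Markov's inequality,
\[
\sum_i\mathbb P(\A_{2^i}h_i>2)\ll\sum_i\beta_i^{-1/2}\int h_i^{3/2}
=\int h(y)^{3/2}\sum_{i:\,\beta_i\ge h(y)}\beta_i^{-1/2}\,dy\ll\|h\|_1 .
\]
Since $\sup_{r\ge1}\A_rh\le2^d\sup_i\A_{2^i}h$, this proves \eqref{eq:max}. The
limit formula holds for $h\in C_c$ by Theorem~\ref{th:known}. It extends to
$L^1$ by density and \eqref{eq:max}.
\end{proof}

We turn to pairs of points. For $v\in\R^n$ write $v=(x_v,y_v)$. Given a weight
$f\ge0$ and $R\ge1$, put
\[
\Phi(v,w)=(2R)^{-d}\,1_{[-R,R]^d}(x_v)\,\tau(x_v-x_w)\,f(y_v)f(y_w),
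\qquad S_R(f)=\sum_{v,w\in\Lt}\Phi(v,w).
\]
The next lemma is the main step. It is uniform in the shape of $f$, however
rough or spread out $f$ may be. For $n=4$ the second moment of $S_R(f)$ can be
infinite, which is the reason for the truncation.

\begin{lemma}\label{lem:pairs}
Let $n\ge4$. If $f\ge0$ satisfies $\|f\|_1\le R^{1/100}$ and
$\sup f\le R^{1/100}$, then
\[
\E\min\big\{1,\,(S_R(f)-N(f)^2)^2\big\}\ll R^{-1/20}.
\]
\end{lemma}

\begin{proof}
Set $K=R^{1/100}$, $\delta=R^{-1/10}$, $M=R^{4d+6}$ and $H_0=M^4$. Fix
$\varepsilon>0$, depending only on $d$, such that
$H_0^\varepsilon\le R^{1/10}$. Let $\nu$ be the measure $D^{-4}dD\,d\mu_D$ on
$\delta\le D\le1$. Its mass is at most $\delta^{-3}$. Since
$\mathbb P\le\nu$ on this range and $\mathbb P(D<\delta)=\delta$, it suffices
to prove the bound with $\nu$ in place of $\mathbb P$.

Write $S=S_R(f)$ and $S^0=N(f)^2$. Then
\[
S^0=D\sum_{z\in\Lt}\Phi^0(z),\qquad
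\Phi^0(z)=\int\Phi(v,v-z)\,dv=\tau(x_z)\,(f*\widetilde f)(y_z),
\]
and $\int\Phi=\int\Phi^0=\|f\|_1^2$. The square $S^2$ is a sum over quadruples
$\bv=(v,w,v',w')$. We split it as $S_{\rm gen}+S_{\rm low}+S_{\rm high}$. The
first part contains the quadruples of rank four. The second and third contain
the remaining ones, with $H(V(\bv))\le H_0$ and $H(V(\bv))>H_0$ respectively.
Let $V_0$ be the span of $(1,1,0,0)$ and $(0,0,1,1)$.

\smallskip
{\it Step 1: counting subspaces.}
Let $V\subset\R^4$ be rational, of dimension $\ell\le3$. Pass to the
coordinates $(v,v',v-w,v'-w')$. This is a unimodular change which turns $V_0$
into $\R^2\times\{0\}$. Let $p_E$, for $E\subset\{1,2,3,4\}$ with $|E|=\ell$,
be the maximal minors of the transformed matrix $M_V$. They determine $V$. Put
\[
H_1=\max_E|p_E|,\qquad H_2=\max_{E\not\supset\{1,2\}}|p_E| .
\]
Then $H(V)\ll H_1\ll H(V)$. For $1\le T_2\le T_1$ we claim that
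\begin{equation}\label{eq:count}
\#\{V\,|\,H_1\le T_1,\ H_2\le T_2\}\ll T_1^{2+\varepsilon}\,T_2^2 .
\end{equation}
For $\ell=0$ this is trivial. For $\ell=1$ and $\ell=3$ there are four minors,
at least two of which are bounded by $T_2$. For $\ell=2$, all minors except
$p_{12}$ are bounded by $T_2$, and
$p_{12}p_{34}=p_{13}p_{24}-p_{14}p_{23}$. By the divisor bound, there are
$\ll T_2^{4+\varepsilon}$ solutions where both sides are nonzero, and
$\ll T_1T_2^{2+\varepsilon}$ where both vanish. This proves \eqref{eq:count}.

\smallskip
{\it Step 2: subspaces not containing $V_0$.}
Suppose that $V\not\supset V_0$. In the new coordinates, $V$ omits the first or
the second unit vector. Deleting the corresponding column preserves the rank,
so $H_2\ge1$.

The integral $I_V(\Phi\otimes\Phi)$ factors into an internal and a direct part.
As in \eqref{eq:crude}, the internal part is at most $K^4H(V)^{-m}$. The direct
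part is at most $(2R)^{-2d}\theta^d$, where $\theta$ is the volume of the set
of $u\in\R^\ell$ which the transformed matrix maps into
$[-R,R]^2\times[-1,1]^2$. Whenever $p_E\ne0$, we have
$\theta\le8R^{|E\cap\{1,2\}|}/|p_E|$. Thus $\theta\le8R/H_2$ and
$\theta\le8R^2/H_1$. We use the first bound once and the second $d-1$ times,
and obtain
\[
I_V(\Phi\otimes\Phi)\ll K^4R^{-1}H_2^{-1}H_1^{1-n}
\le K^4R^{-1}H_2^{-1}H_1^{-3}.
\]
Summing over dyadic ranges of $H_2\le H_1$ with \eqref{eq:count} gives
\begin{equation}\label{eq:error}
\sum_{V\not\supset V_0,\ H(V)\le H_0}I_V(\Phi\otimes\Phi)
\ll K^4R^{-1}H_0^\varepsilon .
\end{equation}

\smallskip
{\it Step 3: the main terms cancel.}
By Lemma~\ref{lem:mean}(a), with $V'$ running over the rational subspaces of
$\R^2$,
\begin{equation}\label{eq:S0}
\int(S^0)^2\,d\mu_D=\sum_{V'}D^{2+\dim V'}I_{V'}(\Phi^0\otimes\Phi^0).
\end{equation}
The term $V'=\R^2$ equals $D^4\|f\|_1^4$. A subspace $V\supset V_0$ has the
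form $\R^2\times V'$ in the new coordinates. Integrating out $v$ and $v'$ gives
$I_V(\Phi\otimes\Phi)=I_{V'}(\Phi^0\otimes\Phi^0)$. So these subspaces
contribute at most $\int(S^0)^2d\nu-(1-\delta)\|f\|_1^4$ to
$\int S_{\rm low}\,d\nu$. Lemma~\ref{lem:mean}(b) gives
$\int S_{\rm gen}\,d\nu\le\|f\|_1^4$.

The product $SS^0$ is a sum of nonnegative terms over triples $(v,w,z)$. Keep
only those whose row space contains $(1,1,0)$. Integrating out $v$ reproduces
\eqref{eq:S0}, so $\int SS^0d\nu\ge\int(S^0)^2d\nu$. Both integrals are finite,
as Step~4 will show. Define
\[
Z=S_{\rm gen}+S_{\rm low}-2SS^0+(S^0)^2=(S-S^0)^2-S_{\rm high}.
\]
The above estimates and \eqref{eq:error} yield
\begin{equation}\label{eq:Z}
\int Z\,d\nu\ll K^4\big(\delta+\delta^{-3}R^{-1}H_0^\varepsilon\big)
\ll R^{-1/20}.
\end{equation}

\smallskip
{\it Step 4: large heights.}
A dependent quadruple of large height contains a triple of large height, and
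such triples are rare. To use this, put
\[
G(v)=1_{[-R-1,R+1]^d}(x_v)\,(f+f*\widetilde f)(y_v),\qquad
X=\sum_{v\in\Lt}G(v),\qquad
Y=\sum_{\bv\in\Lt^3}\hgt(\bv)^{1/2}G^{\otimes3}(\bv).
\]
Then $\Phi\le G\otimes G$, $S\le X^2$ and $S^0\le X$. Also \eqref{eq:crude}
holds with $A\ll R^{d+1}$. There are $\ll T^3$ rational subspaces of $\R^3$
with $H(V)\le T$, and $n-\frac12>3$. So Lemma~\ref{lem:mean}(a) with
$s=\frac12$ gives
\[
\int Y\,d\nu\ll\delta^{-3}A^3\ll R^{3d+4}.
\]
Since $X^3\le Y$, the integrals in Step~3 are indeed finite.

Split $X^4=X_{\rm gen}+X_{\rm low}+X_{\rm high}$ in the same way as $S^2$.
Lemma~\ref{lem:mean}, \eqref{eq:crude} and \eqref{eq:count} with $T_1=T_2$ give
\[
\int(X_{\rm gen}+X_{\rm low})\,d\nu\ll\delta^{-3}A^4H_0^\varepsilon
\ll R^{4d+5}.
\]
A quadruple counted in $X_{\rm high}$ has rank at most three and height greater
than $H_0$. By the definition of $\hgt$, one of its four subtriples has the
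same height. Hence
\[
S_{\rm high}\le X_{\rm high}\le4H_0^{-1/2}XY=4M^{-2}XY .
\]
Dividing the decomposition of $X^4$ by $X$, we get
\[
\int_{X>M}X^3\,d\nu\le\frac1M\int(X_{\rm gen}+X_{\rm low})\,d\nu
+\frac4{M^2}\int Y\,d\nu\ll R^{-1}.
\]
Where $X\le M$, we have $(S-S^0)^2=Z+S_{\rm high}\le Z+4Y/M$. Where $X>M$, we
have $Z\ge-2SS^0\ge-2X^3$ and $X^3\ge1$. So in both cases
\[
\min\{1,(S-S^0)^2\}\le Z+4Y/M+3X^31_{\{X>M\}} .
\]
Integrating and using \eqref{eq:Z} completes the proof.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $n\ge4$ and $f\in L^1\cap L^2$. Then $\Nb(f)\ll N(f)$ for almost every
scheme.
\end{lemma}

\begin{proof}
We may assume $f\ge0$ and $f(0)=0$. Let $R$ run through the powers of two.
Since $N_r(f)^2\ll S_R(f)$ for $R/2<r\le R$, it suffices to show
$\limsup_RS_R(f)\ll N(f)^2$. Put $f^{(R)}=f1_{\{f\le R^{1/100}\}}$. The bounds
of Lemma~\ref{lem:pairs} are summable over $R$. Hence, almost surely,
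\[
\limsup_RS_R(f^{(R)})=\limsup_RN(f^{(R)})^2\le N(f)^2 .
\]
Every pair $(v,w)$ contributing to $S_R(f)-S_R(f^{(R)})$ is of one of the
following three types.

First, $v=w$. These pairs contribute $\ll\A_{\sqrt dR}(f^2)$. By
Theorem~\ref{th:weyl}, this average tends to $D\|f\|_2^2\le N(f)^2$.

Second, $v$ and $w$ are independent, and $f(y_v)$ or $f(y_w)$ exceeds
$R^{1/100}$. By Lemma~\ref{lem:mean}(a), the expected contribution is at most
\[
2\|f\|_1\,\|f-f^{(R)}\|_1\le2\|f\|_1\|f\|_2^2\,R^{-1/100}.
\]

Third, $(v,w)=(au,bu)$ with $u\in\Lt\setminus\{0\}$ and distinct nonzero
coprime integers $a,b$. For given $a,b$, the expected contribution is at most
\[
\int\Phi(au,bu)\,du\le\max\{|a|,R|a-b|\}^{-d}\,|ab|^{-m/2}\,\|f\|_2^2 .
\]
The maximum is at least $R$, and at least $\frac12|ab|^{1/2}$. So the sum over
$a,b$ is
\[
\ll R^{-1/4}\|f\|_2^2\sum_{a,b\ne0}|ab|^{-(n-1/4)/2}\ll R^{-1/4}\|f\|_2^2 .
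\]
For the last two types, the expectations are summable over $R$. Their
contributions therefore tend to zero almost surely.
\end{proof}

\begin{theorem}[Diffraction formula for generic schemes]\label{th:main}
Let $f:\R^m\to\mathbb C$ be a Borel function.
\begin{itemize}
\item[\rm(a)] Let $d+m\ge4$ and $f\in L^1\cap L^2$. Then $f$ is absolutely
diffractive for almost every scheme. In particular, $\omega_f$ has the unique
autocorrelation $\gamma_f$, and
\[
\widehat{\gamma_f}=\sum_{k\in L^*}|c(k)|^2\,\delta_k
=\frac1{|\det\Lt|^2}\sum_{k\in L^*}|\widehat f(-k^\star)|^2\,\delta_k .
\]
\item[\rm(b)] Let $d,m\ge1$ be arbitrary and $f\in L^1\cap L^2$. The following
holds for almost every scheme. Almost every translate $f_t$ is absolutely
diffractive. The weight $f$ itself satisfies {\rm(D1)}, {\rm(D2)} and
{\rm(D4)}, and $\eta_r(z)\to\eta(z)$ for all $z\in L$. If moreover
$\|f\|_W<\infty$, then $f$ is absolutely diffractive.
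\item[\rm(c)] Let $d,m\ge1$ be arbitrary and $f\notin L^1\cap L^2$. Then, for
almost every scheme, $\omega_f$ is not a measure or has no autocorrelation.
\end{itemize}
\end{theorem}

\begin{proof}
For any weight $h$, Lemma~\ref{lem:mean}(a) gives
\begin{equation}\label{eq:EN}
\int N(h)^2\,d\mu_D=D\|h\|_2^2+D^2\|h\|_1^2 .
\end{equation}
For $f\in L^1\cap L^2$, choose $g_j\in C_c$ such that $h_j=f-g_j$ satisfies
$\|h_j\|_1+\|h_j\|_2\le2^{-j}$.

(a) By \eqref{eq:EN}, $\sum_jN(h_j)^2$ is almost surely finite, so
$N(h_j)\to0$. Lemma~\ref{lem:upper} gives $\Nb(h_j)\to0$, and
Lemma~\ref{lem:approx} applies.

(b) By \eqref{eq:EN}, $N(f)<\infty$ almost surely. This gives (D4) and the
claim on translates, by Lemma~\ref{lem:N} and Theorem~\ref{th:shift}. By
Theorem~\ref{th:weyl}, almost surely $\A_r|h_j|^p\to D\|h_j\|_p^p$ for all $j$
and $p=1,2$. The case $p=1$ gives (D1), and it gives (D2) for all $k$ at once
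by comparison with $g_j$. The coefficients $\eta_r(z)$ of $f$ and of $g_j$
differ by at most
\[
(\A_r|h_j|^2)^{1/2}\big((\A_r|f|^2)^{1/2}+(\A_r|g_j|^2)^{1/2}\big).
\]
Those of $g_j$ converge by Theorem~\ref{th:known}, since the measures
$\gamma_{g_j}^{(r)}$ are supported in a common locally finite set. So the case
$p=2$ gives $\eta_r(z)\to\eta(z)$.

Now let $\|h\|_W<\infty$ and, without loss of generality, $h(0)=0$. Integrating
\eqref{eq:max} gives
$\E\sup_{r\ge1}(\A_r|h^{[j]}|^2)^{1/2}\ll\|h^{[j]}\|_2$. These suprema are
therefore almost surely summable over $j\in\Z^m$. By \eqref{eq:cube},
Theorem~\ref{th:weyl} and dominated convergence, almost surely
\[
\Nb(h)\le\sqrt{\kappa_1}\,\lim_{r\to\infty}\sum_j(\A_r|h^{[j]}|^2)^{1/2}
=\sqrt{\kappa_1D}\,\|h\|_W .
\]
The same bound holds for $N(h)$. As $C_c$ is dense for the norm $\|\cdot\|_W$,
Lemma~\ref{lem:approx} gives the last claim of (b).

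(c) Suppose that $f\notin L^2$. Theorem~\ref{th:weyl}, applied to truncations
of $|f|^2$, shows that $\eta_r(0)=\A_r|f|^2\to\infty$ almost surely. A vaguely
convergent sequence of measures has bounded total variation on compact sets, by
the uniform boundedness principle. So there is no autocorrelation.

Suppose that $f\in L^2\setminus L^1$, and put
$F_j=1_{B_1}\otimes|f|1_{B_j}$. Then $\int F_j\to\infty$, while
\[
\|F_j\|_{3/2}\le\|F_j\|_1^{1/3}\|F_j\|_2^{2/3}=o\Big(\int F_j\Big).
\]
By Lemma~\ref{lem:mean}(c), the increasing sums $\sum_vF_j(v)$ tend to infinity
in probability, hence almost surely. Thus $\A_1|f|=\infty$, and $\omega_f$ is
not a measure.
\end{proof}

\noindent{\bf Remark.}
The theorem is of interest already for $f=1_W$. Let $W$ be any Borel set of
finite volume. For $d+m\ge4$ and almost every scheme, the set
$\{x\in L\,|\,x^\star\in W\}$ has pure point diffraction with the usual
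intensities. For bounded $W$, this holds in all dimensions.

\section{Applications to random tilings}

Consider an ensemble of tilings whose vertex sets lie in $L$ and have a common
minimal distance. The averaged structure gives each $x\in L$ the probability
that $x$ is a vertex. This comb is automatically translation bounded. For
$d\ge3$, Henley~(1999) argues that it is described by a weight of finite width
on internal space. If such a weight exists and is continuous, no information
about its decay is needed. It suffices to compare two densities, as Baake, Huck
and Strungaru~(2017) do for relatively compact windows.

\begin{theorem}[Density criterion]\label{th:density}
Let any scheme be given. Let $f$ be locally Riemann integrable, with $\omega_f$
translation bounded. Then almost every translate of $f$ is absolutely
diffractive. The weight $f$ itself is absolutely diffractive if and only if
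$\A_r|f|\to D\|f\|_1$.
\end{theorem}

\begin{proof}
Translation boundedness gives $N_r(h)^2\le C\,\A_r|h|$ whenever $|h|\le|f|$,
and it gives $\sup_{r\ge1}\A_r|f|<\infty$. So $N(f)<\infty$ by
\eqref{eq:fatou}. Hence $f\in L^1$, and Theorem~\ref{th:shift} applies.

The density condition is necessary by (D2) at $k=0$. Conversely, assume that it
holds. Since $\A_r|f^\rho|\to D\|f^\rho\|_1$, we get
$\Nb(f-f^\rho)^2\le CD\|f-f^\rho\|_1\to0$. Now apply
Theorem~\ref{th:riemann}.
\end{proof}

The density condition can fail, and the diffraction can then have a continuous
part. The following example also shows that ``almost every'' cannot be replaced
by ``every'' in Theorems~\ref{th:shift} and \ref{th:main}.

\begin{theorem}[Continuous diffraction from a smooth weight]\label{th:example}
Let a scheme be given in which $L$ is dense and the star map is injective. Then
there is a bounded, smooth, integrable weight $f$ such that $\omega_f$ has
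uniformly discrete support and no autocorrelation of $\omega_f$ has a pure
point Fourier transform.
\end{theorem}

\begin{proof}
Let $0<\varepsilon<1$, and enumerate $\Z^d$ as $p_1,p_2,\dots$. We choose
compact sets $U_j\subset\R^m$ inductively and put
$\Lambda_j=\{x\in L\,|\,x^\star\in U_j\}$. If $p_j$ is within distance
$\frac12$ of some $\Lambda_i$ with $i<j$, we {\it skip} $j$ and set
$U_j=\emptyset$. Otherwise pick $x_j\in L$ with $|x_j-p_j|<2^{-j-2}$ and
$|x_j^\star|>j$. The sets $U_i-(L\cap B_{1/4})^\star$, $i<j$, are closed and do
not contain $x_j^\star$. Let $U_j$ be a closed ball about $x_j^\star$, of
radius at most $2^{-j}$, which avoids them. By injectivity of the star map, we
can take it so small that distinct points of $\Lambda_j$ have distance at least
$T_j=\max\{2|x_j|,\,2^{j+2}/\varepsilon\}$.

Then the $U_j$ are disjoint, and distinct points of $\bigcup_j\Lambda_j$ have
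distance greater than $\frac14$. The points of $\Lambda_j\setminus\{x_j\}$ have
norm at least $T_j/2$, so at most $(4r/T_j)^d$ of them lie in $B_r$. Summing
over $j$, there are at most $\varepsilon r^d$ such extra points in $B_r$. Every
skipped $p_j$ lies within distance $\frac12$ of an extra point.

For each $j$ not skipped, take a smooth $b_j$ supported in $U_j$ with
$0\le b_j\le1=b_j(x_j^\star)$. Put
\[
f=\sum_je^{2\pi i\sqrt2|p_j|^2}\,b_j,\qquad
\omega^0=\sum_{p\in\Z^d}e^{2\pi i\sqrt2|p|^2}\,\delta_p .
\]
The weight $f$ is bounded, smooth and integrable. The autocorrelation of
$\omega^0$ is $\delta_0$, because $e^{4\pi i\sqrt2\,p\cdot q}$ has mean zero in
$p$ for every $q\in\Z^d\setminus\{0\}$. Fix $\varphi\in C_c(\R^d)$ with
$\|\varphi\|_2=1$. By the above counts,
\[
\limsup_{r\to\infty}\frac1{|B_r|}\int_{B_r}
|\omega_f*\varphi-\omega^0*\varphi|^2\le C_\varphi\,\varepsilon .
\]
For small $\varepsilon$, the Cauchy-Schwarz inequality shows that every
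autocorrelation $\gamma$ of $\omega_f$ satisfies
$\sup|\gamma*\varphi*\widetilde\varphi-\varphi*\widetilde\varphi|<\frac13$. So
$|\gamma*\varphi*\widetilde\varphi|$ exceeds $\frac23$ at the origin and is
less than $\frac13$ outside a compact set. Such a function is not Bohr almost
periodic, which it would be if $\widehat\gamma$ were pure point.
\end{proof}

Several questions remain. We expect Theorem~\ref{th:main}(a) to hold also for
$d+m=2$ and $d+m=3$, but have not proved this. By part (b), what is missing is
a bound on the tail of the sum $\sum_z\eta_r(z)\varphi(z)$ that is uniform in
$r$. Our argument rests on the mean value over independent quadruples of
lattice vectors, and there are none in these dimensions. We have also not
considered non-Euclidean internal spaces. Finally, our results take the
averaged weight of a random tiling as given, and do not address its existence
for $d\ge3$.

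\end{document}
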